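# The inverse limit of GIT quotients by a torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a torus action, we identify (1) the main component of the inverse limit of the GIT quotients with the Chow quotient, over $\mathbb C$ and without normalizing either, and (2) the entire limit with a toric Hilbert scheme. For points in projective space, the limit is the moduli scheme of stable hyperplane arrangements.

**Contents**

1. Introduction and main statements
2. The system of quotients
3. From the Hilbert scheme to the limit
4. Wall crossing over a local ring
5. The logarithm of the Chow form
6. Proofs of the main theorems
7. A few examples

## 1. Introduction and main statements

A projective variety $Z$ with a linear action of a torus has finitely many GIT quotients, obtained by twisting the linearization, and none of them is distinguished. Two well-known constructions remove this choice:

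1. The *Chow quotient* [KSZ91, Kap93], the closure of the set of general orbit closures in the Chow variety.
2. The *inverse limit* of all the GIT quotients along the wall-crossing morphisms.

The inverse limit is a projective scheme, reducible in general. The closure of the set of general orbits in it, with the reduced structure, is its *main component*. This raises two questions. Is the main component the Chow quotient? And what does the whole limit parametrize?

For the first question, Kapranov [Kap93] constructed morphisms from the Chow quotient to the GIT quotients. Hu [Hu05] proved that the Chow quotient and the main component are homeomorphic, and Bäker–Hausen–Keicher [BHK15] proved that their normalizations are isomorphic. The case of a subtorus acting on a toric variety goes back to [KSZ91], where the comparison is made through fans. A fan sees only the normalization, while we need the coordinate rings themselves, so we treat that case from the beginning.

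**Theorem 1.1** (Chow quotient). *Let $Z\subset\mathbb P^{N-1}_{\mathbb C}$ be an irreducible projective variety, invariant under a linear action of a torus. Then the natural birational map between the Chow quotient of $Z$ and the main component of the inverse limit of its GIT quotients is an isomorphism.*

There is no assumption on the singularities of $Z$. The Chow quotient can be non-normal already for $Z=\mathbb P^4$, see Example 7.1.

For the second question, Haiman–Sturmfels [HS04, §5] compared the limit for an affine space with a Hilbert scheme, at the level of reduced schemes. Blume–Hille [BH21] obtained $\overline M_{0,n}$ and Hassett's spaces as limits of quotients of $(\mathbb P^1)^n$.

The limit for $(\mathbb P^{r-1})^n$ was recently studied by Hasani–Hedayatzadeh–Hille [HHH26]. They embed the Chow quotient in it and show that the two differ for $(r,n)=(3,9)$. For $r\le3$ they attach a matroid tiling to each point of the limit, using a face-fitting criterion which they conjecture for all $r$.

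We answer the second question for every torus action. It is convenient to pass to affine cones.

**Definition 1.2.** Let $M$ be a lattice and $R=\bigoplus_{a\in M}R_a$ an algebra generated by homogeneous elements $z_1,\dots,z_N$, whose degrees $a_1,\dots,a_N$ span $M_{\mathbb Q}$. Put $X=\operatorname{Spec}R$. For $a\in M$, the semistable locus and the GIT quotient are
$$X^a=\bigcup_{e\ge1,\ f\in R_{ea}}X_f,\qquad Q_a=\operatorname{Proj}\bigoplus_{e\ge0}R_{ea}.$$
A *window* is a full-dimensional rational convex polyhedral cone $W\subset M_{\mathbb R}$. We write $\operatorname{Lim}_W$ for the inverse limit of the $Q_a$ with $a\in W$ (see Definition 2.2).

For a sublattice $\Lambda\subset M$ of finite index, put $R_{W,\Lambda}=\bigoplus_{a\in W\cap\Lambda}R_a$. An $A$-point of the *toric Hilbert scheme* $\operatorname{Hilb}_{W,\Lambda}$ [HS04] is a graded quotient algebra $B$ of $A\otimes R_{W,\Lambda}$ such that $B_a$ is an invertible $A$-module for every $a\in W\cap\Lambda$.

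We call $\Lambda$ *admissible* if $X^a=\bigcup_{f\in R_a}X_f$ for every $a\in W\cap\Lambda$. In other words, semistability in these degrees is detected without passing to a multiple.

**Theorem 1.3** (Moduli interpretation).

1. *For every window $W$ and every admissible $\Lambda$, there is a natural isomorphism of schemes $\operatorname{Hilb}_{W,\Lambda}\simeq\operatorname{Lim}_W$.*
2. *The lattice $mM$ is admissible whenever $m\geq 1$ is divisible by all nonzero maximal minors of $(a_1,\dots,a_N)$.*

Now fix $1\le r<n$. The linearizations for $\mathrm{SL}_r$ acting on $(\mathbb P^{r-1})^n$ are indexed by the hypersimplex $\Delta(r,n)=\{x\in[0,1]^n\mid\sum x_i=r\}$. Let $\operatorname{Lim}(r,n)$ be the limit of all the quotients. For a rational vector $\beta=(b_i)$ with $0<b_i\le1$ and $\sum b_i>r$, let $\operatorname{Lim}_\beta(r,n)$ be the limit over the subpolytope $\Delta_\beta=\{x_i\le b_i\}$.

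**Theorem 1.4** (Point configurations).

1. *$\operatorname{Lim}(r,n)$ is isomorphic to the moduli scheme $\overline M(r,n)$ of stable hyperplane arrangements of [HKT06].*
2. *$\operatorname{Lim}_\beta(r,n)$ is isomorphic to the weighted moduli scheme $\overline M_\beta(r,n)$ of [Ale08].*
3. *Every geometric point of $\operatorname{Lim}(r,n)$ gives a face-fitting tiling of $\Delta(r,n)$ by matroid polytopes. The face-fitting criterion conjectured in [HHH26] holds for all $r$.*
4. *Over an algebraically closed field, $\operatorname{Lim}(r,n)$ is reducible whenever $(r-2)(n-r-2)\ge4$.*

If $\min(r,n-r)\le2$, the limit is $\overline M_{0,n}$ or a point. Up to duality, part (4) thus leaves only $(3,6)$, $(3,7)$ and $(3,8)$. We do not decide whether the limit is reduced and irreducible in these three cases.

**Notations 1.5.** The base is a Noetherian ring $k$, for instance $\mathbb Z$, except that $k=\mathbb C$ wherever Chow quotients appear. By $A$ we denote an arbitrary $k$-algebra. For $I\subset\{1,\dots,n\}$ we write $x(I)=\sum_{i\in I}x_i$ and $e_I=\sum_{i\in I}e_i$.

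The two main arguments can be summarized as follows. A point of the limit provides one orbit for each chamber. An equation of degree $a$ satisfied by one of these orbits survives every wall crossing that leads away from $a$, so the orbits have enough common equations to give a point of the Hilbert scheme. On the Chow side, we expand the logarithm of the Chow form at a vertex of its weight polytope. The monomials that occur are exactly the nonconstant monomial functions on the relevant charts of the GIT quotients.

## 2. The system of quotients

**Setup 2.1.** We keep the notation of Definition 1.2, and let $T=\operatorname{Spec}k[M]$ act on $X$. The *cone* $\omega(x)$ of a point $x\in X$ is spanned by the degrees of the homogeneous elements not vanishing at $x$. Equivalently, it is spanned by the $a_i$ with $z_i(x)\ne0$. Hence there are finitely many such cones, and
$$x\in X^a\iff a\in\omega(x).$$

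The morphism $\pi_a:X^a\to Q_a$ is a good quotient, in particular surjective and categorical. For $f\in R_{ea}$ with $e\geq 1$, the chart $U_f=\operatorname{Spec}(R_f)_0\subset Q_a$ has preimage $X_f$.

Fix a finite arrangement of rational linear hyperplanes such that $W$ and all the $\omega(x)$ are unions of its relatively open cells. We only use the cells contained in $W$. Those of full dimension are the *chambers*.

The set $X^a$ depends only on the cell $\sigma$ containing $a$, so we may write $\pi_\sigma:X^\sigma\to Q_\sigma$. If $\tau\subset\bar\sigma$, then $X^\sigma\subset X^\tau$, and this induces a morphism $Q_\sigma\to Q_\tau$.

**Definition 2.2.** $\operatorname{Lim}_W$ is the limit of this finite diagram. Its $A$-points are the compatible collections $q=(q_\sigma)$ with $q_\sigma\in Q_\sigma(A)$. For $a\in\sigma\cap M$ we also write $q_a=q_\sigma$.

Every cell lies in the closure of a chamber, so $\operatorname{Lim}_W$ is a closed subscheme of the product $\prod_CQ_C$ over the chambers. Theorem 1.3 will show that the choice of the arrangement is irrelevant.

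**Remark 2.3.** Let $\Lambda\subset M$ have finite index. The algebra $R_\Lambda=\bigoplus_{a\in\Lambda}R_a$ is finitely generated by Gordan's lemma, and $R$ is integral over it. The surjection $X\to\operatorname{Spec}R_\Lambda$ preserves the cones of points, and the charts $U_f$ are the same for both algebras. Thus the pair $(R_\Lambda,\Lambda)$ has the same system of quotients as $(R,M)$.

Accordingly, **in Sections 3 and 4 we assume that $\Lambda=M$ is admissible**, and we omit it from the notation. Then for each $a\in W\cap M$ the charts $U_f$ with $f\in R_a$ cover $Q_a$. In particular, the sheaf $\mathcal O(1)$ on $Q_a$ is invertible and generated by $R_a$.

## 3. From the Hilbert scheme to the limit

For a polynomial ring, the morphism of this section is the toric Chow morphism of [HS04]. Let $B\in\operatorname{Hilb}_W(A)$.

**Lemma 3.1.** *For $a\in W\cap M$ and $e\ge1$, multiplication $B_a^{\otimes e}\to B_{ea}$ is an isomorphism.*

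*Proof.* Both modules are invertible, so it suffices to prove surjectivity when $A$ is a field. The algebra $\bigoplus_eB_{ea}$ is finitely generated and nonzero in every degree. Its $\operatorname{Proj}$ is therefore a nonempty closed subscheme of $Q_a\otimes A$, and it meets some chart $U_f$ with $f\in R_a$. Then $f$ is not nilpotent in $B$, and $f^e$ spans $B_{ea}$. ∎

Consequently, the surjection $A\otimes\bigoplus_eR_{ea}\to\bigoplus_eB_a^{\otimes e}$ defines a point $q_a\in Q_a(A)$. Explicitly, $q_a^{-1}(U_f)$ is the open set where $f\in R_a$ generates $B_a$. On this set, for $h\in R_{ea}$,
$$q_a^*(h/f^e)=c\iff h=cf^e\text{ in }B.\tag{3.1}$$

**Lemma 3.2.** *The points $q_a$ form a point of $\operatorname{Lim}_W(A)$.*

*Proof.* Take lattice points $a\in\sigma$ and $b\in\bar\sigma$. Then $a+b\in\sigma$, so $X^{a+b}=X^a\subset X^b$. Hence the charts $U_{fg}$ with $f\in R_a$ and $g\in R_b$ cover $Q_{a+b}$. Working locally on $\operatorname{Spec}A$, we may assume that some such $fg$ generates $B_{a+b}$. Then $f$ generates $B_a$ and $g$ generates $B_b$.

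If $h\in R_{eb}$ and $h=cg^e$ in $B$, then $hf^e=c(fg)^e$. By (3.1), the function $h/g^e=hf^e/(fg)^e$ has the same value at $q_b$ and at $q_{a+b}$. Thus $q_{a+b}$ maps to $q_b$. In the same way $q_{a+b}$ maps to $q_a$, and the latter map is the identity of $Q_\sigma$. So $q_a$ maps to $q_b$. ∎

## 4. Wall crossing over a local ring

Conversely, let $q\in\operatorname{Lim}_W(A)$. For $a\in W\cap M$ put
$$J_a=\ker\big(A\otimes R_a\longrightarrow q_a^*\mathcal O(1)\big).$$
The quotient by $J_a$ is invertible. We need to prove that $J=\bigoplus J_a$ is an ideal. This can be checked after localizing at the primes of $A$, so in the next three lemmas $A$ is a local ring.

**Lemma 4.1.** *For every chamber $C$, the point $q_C$ lifts to a point $x_C\in X^C(A)$. For any such lift, viewed as a homomorphism $A\otimes R\to A$,*
$$J_a=\ker\big(x_C|_{A\otimes R_a}\big)\quad\text{for all }a\in\bar C\cap M.$$

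*Proof.* Choose $b_1,\dots,b_s\in C\cap M$ generating the group $M$. Since $A$ is local, there are $f_i\in R_{b_i}$ with $q_C\in U_{f_i}(A)$. Put $h=\prod f_i$, so that $q_C\in U_h(A)$. The ring $R_h$ contains homogeneous units of all degrees, and so it is a Laurent polynomial ring over $(R_h)_0$. Hence the homomorphism $(R_h)_0\to A$ extends to $R_h$.

If $a\in\bar C$, then $\pi_a(x_C)=q_a$ by compatibility. Choose $f\in R_a$ with $q_a\in U_f(A)$. Then $x_C(f)$ is a unit, and $x_C(F)=x_C(f)\,q_a^*(F/f)$ for all $F\in A\otimes R_a$. This proves the second claim. ∎

We fix a lift $x_C$ for each chamber.

**Lemma 4.2** (Wall crossing). *Let $C,C'$ be chambers adjacent along a cell $\tau$ of codimension one. Let $\lambda$ be a linear function vanishing on $\tau$ and positive on $C$. If $\lambda(a)\ge0$ and $F\in A\otimes R_a$, then*
$$x_C(F)=0\implies x_{C'}(F)=0.$$

*Proof.* Pick $\theta\in\tau\cap M$ and put $b=e\theta-a$ with $e\gg0$. A neighborhood of $\theta$ is contained in $C\cup\tau\cup C'$, and $\lambda(b)\le0$. So $b\in\tau\cup C'$, and $x_{C'}\in X^b(A)$. By admissibility there is $g\in R_b$ such that $x_{C'}(g)$ is a unit.

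The product $Fg$ has degree $e\theta$, which lies in the closures of both chambers. Since $x_C(Fg)=0$, Lemma 4.1 for $C$ gives $Fg\in J_{e\theta}$. The same lemma for $C'$ gives $x_{C'}(F)\,x_{C'}(g)=0$. ∎

We now follow a segment through the window. A similar passage from local to global compatibility, for subdivisions of polytopes, appears in [RZ96].

**Lemma 4.3.** *For every $a\in W\cap M$ and every chamber $C$, one has $x_C(J_a)=0$.*

*Proof.* Choose a chamber $C_0$ with $a\in\bar C_0$, and join a general point of $C_0$ to a general point of $C$ by a segment. By convexity the segment stays in $W$. It passes through chambers $C_0,C_1,\dots,C_s=C$, with consecutive ones adjacent in codimension one.

The segment crosses each hyperplane at most once. So, with respect to the hyperplane between $C_{i-1}$ and $C_i$, the chamber $C_0$ lies on the side of $C_{i-1}$, and $a$ lies in the corresponding closed half-space. We have $x_{C_0}(J_a)=0$ by Lemma 4.1, and we apply Lemma 4.2 $s$ times. ∎

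**Theorem 4.4.** *The morphism $\operatorname{Hilb}_W\to\operatorname{Lim}_W$ of Section 3 is an isomorphism.*

*Proof.* For local $A$, Lemmas 4.1 and 4.3 show that $J_a$ is the common kernel of all the $x_C$ on $A\otimes R_a$. The $x_C$ are ring homomorphisms, so $J$ is an ideal of $A\otimes R_W$. The same then holds for every $A$, and $B=(A\otimes R_W)/J$ is a point of $\operatorname{Hilb}_W(A)$.

The two constructions are mutually inverse. If we start from $B$, then (3.1) with $e=1$ shows that $J_a$ is the kernel of $A\otimes R_a\to B_a$. If we start from $q$, consider the open set $q_a^{-1}(U_f)$, an element $h\in R_{ea}$, and $c=q_a^*(h/f^e)$. Since $q_{ea}=q_a$, we have $h-cf^e\in J_{ea}$. By (3.1), the point attached to $B$ is $q$. ∎

**Remark 4.5.** Let $A$ be local, $b\in W\cap M$, and suppose $x_C\in X^b(A)$. Since $x_C$ kills $J$, formula (3.1) gives $\pi_b(x_C)=q_b$. It follows that $q_a$ maps to $q_b$ whenever $X^a\subset X^b$. So $\operatorname{Lim}_W$ is also the limit taken over all inclusions of semistable loci.

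**Corollary 4.6.** *Let $A$ be an algebraically closed field. The cones $\omega_C=\omega(x_C)\cap W$ cover $W$, and any two of them meet in a common face. If $\omega_C=\omega_{C'}$, then $x_C$ and $x_{C'}$ lie in the same orbit.*

*Proof.* The cones cover $W$ because $\bar C\subset\omega_C$. Let $a,b\in\omega_C$ be lattice points with $a+b\in\omega_{C'}$. By admissibility there are $f\in R_a$ and $g\in R_b$ with $x_C(fg)\ne0$. Then $fg$ spans $B_{a+b}$. Again by admissibility, $x_{C'}$ is nonzero on $B_{a+b}$, so $x_{C'}(fg)\ne0$. Hence $a,b\in\omega_{C'}$. This shows that $\omega_C\cap\omega_{C'}$ is a face of $\omega_C$.

If the two cones are equal, then $\pi_C(x_{C'})=q_C$ by Remark 4.5. All stabilizers on $X^C$ are finite, so the geometric fibers of $\pi_C$ are single orbits. ∎

## 5. The logarithm of the Chow form

In this section we prove Theorem 1.1 for $Z=\mathbb P^{N-1}$.

**Setup 5.1.** Let $R=\mathbb C[z_1,\dots,z_N]$. We assume that the $a_i$ generate $M\simeq\mathbb Z^{d+1}$ and that some linear function takes the value 1 on all of them. Repetitions among the $a_i$ are allowed. Let $W$ be the cone they span, and put
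$$L=\ker(\mathbb Z^N\to M),\qquad \mathbb T=(\mathbb C^*)^N/T=\operatorname{Spec}\mathbb C[L].$$
Denote the Chow quotient by $\operatorname{Ch}$. The main component $S$ is the closure of $\mathbb T$ in $\prod_CQ_C$.

A *simplex* is a subset $I\subset\{1,\dots,N\}$ such that $(a_s)_{s\in I}$ is a basis of $M_{\mathbb Q}$. For a simplex $I$ we put
$$m_I=\Big[M:\sum_{s\in I}\mathbb Za_s\Big],\qquad \Gamma_I=\{u\in L\mid u_i\ge0\text{ for all }i\notin I\}.$$
For $i\notin I$, let $v_i\in L_{\mathbb Q}$ be the unique vector such that $v_i-e_i$ is supported on $I$. Every $u\in L$ equals $\sum_{i\notin I}u_iv_i$.

Fix $w\in\mathbb R^N$ with $\mathbb Q$-linearly independent coordinates. The simplices with $w\cdot v_i>0$ for all $i\notin I$ form the *regular triangulation* $\mathcal T_w$ of the polytope $\operatorname{conv}(a_i)$.

**Charts of $S$.** Each chamber $C$ lies in the cone over exactly one $I\in\mathcal T_w$, and each $I\in\mathcal T_w$ occurs in this way. A monomial with support $I$ and degree in $C$ defines the chart $\operatorname{Spec}\mathbb C[\Gamma_I]\subset Q_C$. Intersecting $S$ with the product of these charts gives the open subset
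$$S_w=\operatorname{Spec}\mathbb C[\Gamma_w],\qquad \Gamma_w=\sum_{I\in\mathcal T_w}\Gamma_I.$$

**Charts of $\operatorname{Ch}$.** Let $Y$ be the orbit closure of $(1:\dots:1)$. Its Chow form $E(c_0,\dots,c_d)$ is a polynomial in the coefficients of $d+1$ linear forms $\ell_j=\sum_ic_{ji}z_i$. We use the following standard facts [GKZ94, Chs. 3, 6]:

- A permutation of $c_0,\dots,c_d$ changes $E$ at most by a sign.
- The degree $\delta$ of $Y$ is the normalized volume of $\operatorname{conv}(a_i)$. Thus $\delta=\sum_{I\in\mathcal T_w}m_I$.
- If $\ell_1,\dots,\ell_d$, defined over an extension field, cut $Y$ in exactly $\delta$ distinct points $P_\nu$, then $E=\kappa\prod_\nu\ell_0(P_\nu)$ with $\kappa\ne0$ independent of $c_0$.

For $x\in(\mathbb C^*)^N$, the Chow form of $xY$ is
$$E(c_{ji}x_i)=\sum_{\phi\in\Phi}E_\phi(c)\,x^\phi,$$
where the $E_\phi$ are the nonzero weight components of $E$. They are linearly independent, and the differences of elements of $\Phi$ lie in $L$. So $\operatorname{Ch}$ is the closure of the image of the monomial map $(x^\phi)_{\phi\in\Phi}$. Let $\phi_w\in\Phi$ minimize $w\cdot\phi$. The corresponding affine chart is
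$$\operatorname{Ch}_w=\operatorname{Spec}\mathbb C[\Gamma'_w],\qquad \Gamma'_w=\sum_{\phi\in\Phi}\mathbb N\,(\phi-\phi_w).$$

The extreme terms $E_{\phi_w}$ were determined in [KSZ92]. To control all the other terms, we take the formal logarithm
$$\log\frac{E(c_{ji}x_i)}{E_{\phi_w}x^{\phi_w}}=\sum_{0\ne u\in L}b_u\,x^u,\qquad b_u\in\mathbb C(c_0,\dots,c_d).\tag{5.1}$$
Each $b_u$ is a finite sum, since $w$ is positive on the nonzero generators of $\Gamma'_w$.

**Theorem 5.2.** *For $0\ne u\in L$, one has $b_u\ne0$ if and only if $u\in\Gamma_I$ for some $I\in\mathcal T_w$.*

*Proof.* Let $\mathbb F$ be an algebraic closure of $\mathbb C(c_1,\dots,c_d)$. We order $\mathbb Q^N$ by $w$ and work with Hahn series $\sum\gamma_ux^u$, that is, series whose support is a well-ordered subset of $\mathbb Q^N$. The coefficients lie in $\mathbb F$ or in $\mathbb F(c_0)$.

*Step 1: the roots.* We solve $\ell_1=\dots=\ell_d=0$ on $xY$ one simplex at a time, as in the polyhedral method of [HS95]. Fix $I\in\mathcal T_w$ and $s_0\in I$, and put $\xi_i=x^{v_i}$ for $i\notin I$. Since $w\cdot v_i>0$, the ring $\mathbb F[[\xi]]$ embeds in the field of Hahn series. Acting by $T$, we can make the coordinates of $x$ indexed by $I$ equal to 1. So the orbit of $x$ consists of the points
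$$y_s=t^{a_s}\ \ (s\in I),\qquad y_i=\xi_i\,t^{a_i}\ \ (i\notin I),\qquad t\in T.$$

Consider the equations $y_{s_0}=1$ and $\ell_1(y)=\dots=\ell_d(y)=0$ in the unknown $t$. At $\xi=0$ they form an invertible linear system in $(y_s)_{s\in I}$. Its solution $(\gamma_s)$ consists of ratios of generic minors, so all $\gamma_s\ne0$. The map $t\mapsto(t^{a_s})_{s\in I}$ is an étale isogeny whose kernel $G$ has order $m_I$. Hence there are $m_I$ simple solutions at $\xi=0$, and by Hensel's lemma each lifts uniquely to $T(\mathbb F[[\xi]])$.

Choose one lift $t(\xi)$, and let $y^I(\xi)$ be the corresponding point. Let $g\in G$ act by $\xi_i\mapsto g^{a_i}\xi_i$. Then $g\cdot t(g\xi)$ is again a solution, and its point is $y^I(g\xi)$. These $m_I$ points are distinct, because the $a_i$ generate $M$. Points coming from different simplices are also distinct, since $I$ is the set of coordinates of smallest valuation.

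We have found $\sum m_I=\delta$ points. The elements $c_{ji}x_i$ are algebraically independent over $\mathbb C$, so the linear section is generic and has no other points. Therefore
$$E(c_{ji}x_i)=\kappa\prod_{I\in\mathcal T_w}\prod_{g}\ell_0\big(y^I(g\xi)\big),\tag{5.2}$$
where $\kappa$ is a nonzero Hahn series with coefficients in $\mathbb F$.

*Step 2: taking logarithms.* The leading term of $\ell_0(y^I(g\xi))$ is
$$\lambda_I=\sum_{s\in I}\gamma_sc_{0s}.$$
This linear form involves exactly the variables $c_{0s}$ with $s\in I$. In particular, the $\lambda_I$ are pairwise non-proportional.

Divide every factor of (5.2) by its leading term and take logarithms. Summation over $G$ retains only the $G$-invariant monomials in $\xi$, and these are the $x^u=\prod\xi_i^{u_i}$ with $u\in\Gamma_I$. We get
$$b_u=\kappa_u+\sum_{I\in\mathcal T_w:\ u\in\Gamma_I}m_I\,b_{u,I}.\tag{5.3}$$
Here $\kappa_u\in\mathbb F$, and $b_{u,I}\in\mathbb F[c_0,\lambda_I^{-1}]$ is the coefficient of $\prod\xi_i^{u_i}$ in $\log\big(\ell_0(y^I(\xi))/\lambda_I\big)$.

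*Step 3: vanishing.* Suppose that $u$ lies in no $\Gamma_I$ with $I\in\mathcal T_w$. By (5.3), $b_u$ does not depend on $c_0$. By (5.1) it is symmetric in $c_0,\dots,c_d$, so it is a constant. On the other hand, rescaling $c_{ji}\mapsto\eta_ic_{ji}$ multiplies $b_u$ by $\eta^u$. Since $u\ne0$, we conclude that $b_u=0$.

*Step 4: nonvanishing.* Suppose that $u\in\Gamma_I$, and put $e=\sum_{i\notin I}u_i\ge1$. Write
$$\ell_0\big(y^I(\xi)\big)=\lambda_I+\sum_{i\notin I}\mu_i\xi_i+(\text{higher terms}).$$
All the coefficients are linear forms in $c_0$. The form $\mu_i$ contains $c_{0i}$ with the nonzero coefficient $t(0)^{a_i}$, so it is not a multiple of $\lambda_I$. Expanding the logarithm,
$$b_{u,I}=(-1)^{e-1}\frac{(e-1)!}{\prod_{i\notin I} u_i!}\cdot\frac{\prod_{i\notin I}\mu_i^{u_i}}{\lambda_I^{e}}+\frac{\text{a polynomial in }c_0}{\lambda_I^{e-1}}.$$
So $b_{u,I}$ has a pole of order exactly $e$ along $\lambda_I=0$. No other term of (5.3) has a pole there. Hence $b_u\ne0$. ∎

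**Corollary 5.3.** *The identity of $\mathbb T$ extends to an isomorphism $S\simeq\operatorname{Ch}$.*

*Proof.* By the series for $\log$ and $\exp$, a series with leading term 1 and its logarithm have supports generating the same monoid. So Theorem 5.2 gives $\Gamma'_w=\Gamma_w$. That is, $S_w\simeq\operatorname{Ch}_w$, compatibly with the maps from $\mathbb T$.

It remains to see that these charts cover both varieties as $w$ varies. Each variety is the closure of a $\mathbb T$-orbit in a projective space with a linear action. The complement of the union of the charts is closed and invariant, so if it were nonempty it would contain a fixed point.

A fixed point corresponds to a vertex of the weight polytope, and it is the limit of all one-parameter subgroups in some open cone. Take $w$ in this cone, and a one-parameter subgroup whose direction is close to $w$. It is positive on the finitely many nonzero generators of $\Gamma_w$, so its limit lies in the chart indexed by $w$. Thus the complement is empty. ∎

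## 6. Proofs of the main theorems

*Proof of Theorem 1.1 (Chow quotient).* Diagonalize the action and discard the coordinates that vanish on $Z$. Enlarge the torus by the scalars and replace it by its image in $(\mathbb C^*)^N$. Neither the Chow quotient nor the system of GIT quotients changes, and the ambient space is now as in Setup 5.1.

Let $Z^\circ\subset Z$ be the dense open set where all coordinates are nonzero, and let $V\subset\mathbb T$ be its image. By definition, the Chow quotient of $Z$ is the closure of $V$ in $\operatorname{Ch}$. The homogeneous coordinate ring of $Z$ is a graded quotient of $R$. Hence each GIT quotient of $Z$ is a closed subscheme of the corresponding $Q_C$, and the main component for $Z$ is the closure of $V$ in $S$. The isomorphism of Corollary 5.3 identifies the two closures. ∎

*Proof of Theorem 1.3 (Moduli interpretation).* Part (1) follows from Remark 2.3 and Theorem 4.4.

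For (2), let $a=ma'$ with $a'\in M$, and let $x\in X^a$. By Carathéodory's theorem, $a'$ is a nonnegative combination of linearly independent vectors $a_i$ with $z_i(x)\ne0$. Complete them to a basis of $M_{\mathbb Q}$ chosen among the $a_j$. By Cramer's rule, the coefficients become integers after multiplication by $m$. So $a$ is the degree of a monomial that does not vanish at $x$. ∎

Next we prove the criterion of [HHH26, Theorem 1.19], which is established there for $r=2,3$ and conjectured in general. A *wall* of $\Delta(r,n)$ is a hyperplane $x(I)=l$, with $I$ a nonempty proper subset and $1\le l\le r-1$. It *separates* two polytopes if they lie in opposite closed half-spaces.

**Proposition 6.1** (Face-fitting criterion). *Let $P,P'\subset\Delta(r,n)$ be full-dimensional matroid polytopes with rank functions $\rho,\rho'$. Suppose that exactly one wall $H=\{x(I)=l\}$ separates them, with $x(I)\le l$ on $P$. Then $P\cap P'$ is a (possibly empty) face of both if and only if*
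$$\rho'(J\cup I^c)=\rho(J)+r-l\ \text{ for all }J\subset I,\qquad \rho(J\cup I)=\rho'(J)+l\ \text{ for all }J\subset I^c.$$

*Proof.* Base polytopes of submodular functions add under Minkowski sum [Edm70]. Therefore
$$P-P'=\Big\{x\ \Big|\ \sum x_i=0,\ \ x(J)\le s(J)\text{ for all }J\Big\},\qquad s(J)=\rho(J)+\rho'(J^c)-r.$$
Let $J$ be a nonempty proper subset. Neither matroid has loops, so $\rho(J)\ge1$ and $\rho'(J^c)\ge1$.

If $s(J)<0$, then $x(J)=\rho(J)$ and $x(J)=\rho(J)+1$ are two separating walls, which is excluded. So $0\in P-P'$. If $s(J)=0$, then $x(J)=\rho(J)$ is a separating wall, so $J=I$ or $J=I^c$. The second case would force $P\subset H$.

Thus $P\cap P'$ is nonempty and lies in $H$, and the inequality for $I$ is the only one that is tight at $0$. So $0$ lies in the relative interior of the facet $F-F'$, where $F=P\cap H$ and $F'=P'\cap H$. This means that the relative interiors of $F$ and $F'$ meet. Hence $P\cap P'=F\cap F'$ is a face of both polytopes if and only if $F=F'$.

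Finally, $F$ is the polytope of the direct sum of the restriction of the first matroid to $I$ and its contraction by $I$. The same holds for $F'$, the second matroid and $I^c$. The displayed identities say that these two direct sums coincide. ∎

*Proof of Theorem 1.4 (Point configurations).* Let $R$ be the Plücker algebra of $\operatorname{Gr}(r,n)$. It is graded by $M=\{a\in\mathbb Z^n\mid r\text{ divides }\sum a_i\}$, with $\deg p_I=e_I$. Since $R$ is the ring of $\mathrm{SL}_r$-invariants of $n$ vectors, the $Q_a$ are the GIT quotients of $(\mathbb P^{r-1})^n$.

For $x\ne0$, the cone $\omega(x)$ is the cone over the matroid polytope of $x$. By [Whi77], every element of $\omega(x)\cap M$ is a sum of vertices of this polytope. The corresponding product of Plücker coordinates does not vanish at $x$. So $M$, and every sublattice of finite index in it, is admissible for every window.

(1) Let $W$ be the cone over $\Delta(r,n)$. By its definition in [HKT06], $\overline M(r,n)=\operatorname{Hilb}_{W,M}$. Now apply Theorem 1.3.

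(2) Let $W$ be the cone over $\Delta_\beta$, and let $\Lambda=\{a\mid rm\text{ divides }\sum a_i\}$ with $m$ sufficiently divisible. In [Ale08], where the truncation to a window is introduced, $\overline M_\beta(r,n)$ is defined as the moduli space of stable toric varieties finite over $\operatorname{Proj}R_{W,\Lambda}$ with moment polytope $\Delta_\beta$. We use its description by section rings ([Ale08, §3], [AB06]). An $A$-point is a finite graded $A\otimes R_{W,\Lambda}$-algebra $B=\bigoplus_{a\in W\cap\Lambda}B_a$ with invertible graded pieces and reduced geometric fibers.

A point of $\operatorname{Hilb}_{W,\Lambda}$ is such an algebra. Indeed, by Lemma 3.1 its geometric fibers have no homogeneous nilpotents, and so they are reduced.

Conversely, we claim that every such $B$ is a quotient of $A\otimes R_{W,\Lambda}$. By Nakayama's lemma we may assume that $A$ is an algebraically closed field. A generator of $B_a$ is not nilpotent, and it satisfies a homogeneous integral equation. Hence some element of some $R_{ea}$, $e\ge1$, has nonzero, and so non-nilpotent, image in $B$. The image of $\bigoplus_eA\otimes R_{ea}$ then defines a nonempty closed subscheme of $Q_a\otimes A$. It meets a chart $U_f$ with $f\in R_a$, and this $f$ spans $B_a$.

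Thus $\overline M_\beta(r,n)=\operatorname{Hilb}_{W,\Lambda}$, and Theorem 1.3 applies.

(3) follows from Corollary 4.6 and Proposition 6.1.

(4) We use the relation between subdivisions of products of simplices and matroid tilings, as in [Kap93] and [HKT06]. The latter paper shows that $\overline M(3,9)$ is reducible.

Put $I=\{1,\dots,r\}$. The vectors $\alpha_{ij}=e_j-e_i$, for $i\in I$ and $j\notin I$, are the vertices of a product of simplices of dimensions $r-1$ and $n-r-1$. They span the tangent cone of $\Delta(r,n)$ at $e_I$. When $(r-2)(n-r-2)\ge4$, this product has a non-regular triangulation $\mathcal T$ (De Loera and Sturmfels, see [DRS10, §6.2]). Its simplices are forests $G$ in the complete bipartite graph on $I\sqcup I^c$.

Let $x_G\in X$ be the Plücker vector of the matrix $(1_r\mid y)$, where $y$ is the 0–1 matrix of $G$. A forest has at most one perfect matching on any set of vertices, so the nonzero minors correspond to the matchings in $G$. By integrality of the bipartite matching polytope, the matroid polytope of $x_G$ is
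$$P_G=\Delta(r,n)\cap\Big(e_I+\sum_{\varepsilon\in G}\mathbb R_{\ge0}\,\alpha_\varepsilon\Big).$$

Each point of $\Delta(r,n)$ lies in $P_G$ for a unique smallest $G\in\mathcal T$, possibly empty. If $G'\subset G$, then $x_{G'}$ lies in the orbit closure of $x_G$. Hence $q_a=\pi_a(x_G)$ does not depend on the choice of $G\in\mathcal T$ with $a\in\omega(x_G)$. These points form a point $q\in\operatorname{Lim}(r,n)$.

Suppose that $q$ lies on the main component. Then it is the specialization of the image of a matrix $(1_r\mid y)$ with nonzero maximal minors, over a field with a discrete valuation $\nu$. Let $G\in\mathcal T$ be a spanning tree and $ij\notin G$. Write $\alpha_{ij}=\sum_{\varepsilon\in G}c_\varepsilon\alpha_\varepsilon$, where $c_\varepsilon\in\{0,\pm1\}$ and $\sum c_\varepsilon=1$. Denote by $p_\varepsilon$ the Plücker coordinate of degree $e_I+\alpha_\varepsilon$. The monomials
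$$f=p_{ij}\prod_{\varepsilon\in G}p_\varepsilon^{1-c_\varepsilon},\qquad g=\prod_{\varepsilon\in G}p_\varepsilon$$
have the same degree $a$. Since $f(x_G)=0\ne g(x_G)$, the function $f/g$ is regular at $q_a$ and vanishes there. Therefore $\nu(y_{ij})>\sum c_\varepsilon\nu(y_\varepsilon)$.

These inequalities say that the heights $\nu(y_{ij})$ induce $\mathcal T$, which contradicts non-regularity. ∎

## 7. A few examples

**Example 7.1.** Let $\mathbb G_m$ act on $\mathbb P^4$ with weights $(\alpha_i)=(-3,-2,0,2,3)$, and let $\mathcal T_w$ use all five points. Consider $u=(1,-1,0,-1,1)\in L$. Then
$$2u=(2,-3,1,0,0)+(0,1,-2,1,0)+(0,0,1,-3,2)\in\Gamma_w.$$

The three functions $v\mapsto\sum_iv_i\max(t-\alpha_i,0)$, for $t=-2,0,2$, are coordinates on $L_{\mathbb Q}$. By convexity they are nonnegative on $\Gamma_w$, and on $L$ their values have equal parity. At $u$ they all equal 1, so $u$ is not a sum of two nonzero elements of $\Gamma_w$. Nor does $u$ lie in any $\Gamma_I$ with $I\in\mathcal T_w$, since its negative entries are not adjacent. Thus $u\notin\Gamma_w$, and the Chow quotient is not normal.

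**Example 7.2.** Let $R=k[x,y,z]$ with degrees $1,1,2$, and $W=\mathbb R_{\ge0}$. The limit is $\mathbb P(1,1,2)$. A point of $\operatorname{Hilb}_{W,\mathbb Z}$ is given by a form of degree 1 together with a form of degree 2 modulo it, so this scheme is the ruled surface $\mathbb F_2$. The lattice $\mathbb Z$ is not admissible, because of the point $(0,0,1)$. The lattice $2\mathbb Z$ is admissible, and passing to it contracts the $(-2)$-curve.

**Example 7.3.** Suppose that all nonzero maximal minors of $(a_1,\dots,a_N)$ are $\pm1$. Then Theorem 1.3 applies with $m=1$. So in the unimodular case the toric Chow morphism of [HS04] is an isomorphism of schemes. The same is true for every invariant closed subscheme of $\mathbb A^N$.

**Example 7.4.** Let a reductive group $G$ act on a complex projective variety $Z$, and let $L_1,\dots,L_s$ be ample linearized line bundles. The algebra
$$R=\bigoplus_{a\in\mathbb N^s}H^0\big(Z,L_1^{a_1}\otimes\dots\otimes L_s^{a_s}\big)^G$$
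is finitely generated, and its quotients $Q_a$ are the GIT quotients of $Z$ by $G$; this reduction to a torus is from [Tha96]. Take $M$ to be the group generated by the degrees that occur, and $W$ the cone they span. By Theorem 1.3, the inverse limit of these quotients is a toric Hilbert scheme. Taking instead the ring of semi-invariants of a quiver, one obtains the same conclusion for the inverse limit of quiver moduli spaces, for any quiver and any dimension vector.
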